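\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Property}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\bdd}{\partial}

\begin{document}

\title{Any knot can be added without increasing width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$ we construct hyperbolic knots $K$ such that $w(K\#J)=w(K)$ for all knots $J$ of bridge number at most $n$. Scharlemann and Thompson expected such knots to exist, and Blair and Tomova found them for $n=2$. We then show that, for any fixed knot $J$, the difference $w(K\#J)-w(K)$ takes every even value from $0$ to $w(J)-2$. Thus the two known bounds on this difference are the only restrictions on it. The examples also show that the number of maxima in thin position can exceed the bridge number by any prescribed amount.
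\end{abstract}
\maketitle

\section{Introduction}

The width $w(K)$ of a knot is an even integer introduced by Gabai \cite{Ga}. It refines the bridge number $b(K)$ by recording the order in which maxima and minima occur. Schubert \cite{Sch} proved that $b-1$ is additive under connected sum. For width one has instead the inequalities
\begin{equation}\label{eq:bounds}
0\le w(K\#J)-w(K)\le w(J)-2.
\end{equation}
The upper bound comes from placing $J$ above $K$, and the lower bound is a theorem of Scharlemann and Schultens \cite{SS}. Rieck and Sedgwick \cite{RS} showed that the upper bound is attained when both knots are meridionally small. Hendricks \cite{Hen} showed that the lower bound is not attained when $K$ is a sum of such knots and $J$ is nontrivial.

Scharlemann and Thompson \cite{ST} suggested that for every $J$ the lower bound is attained by some $K$ depending only on $b(J)$, and they proposed candidates. Blair and Tomova \cite{BT2} confirmed this for two-bridge knots $J$, and so proved that width is not additive. For larger bridge number the evidence pointed the other way. In \cite{BT1} they showed that all the candidates for $b(J)>2$ can be thinned. They asked whether an embedding of the same general kind can ever be thin \cite[Question 4.1]{BT1}, and remarked that for bridge number greater than two perhaps none is. We show that thin embeddings of this kind exist for every bridge number.

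\begin{theorem}\label{thm:absorb}
For every $n\geq 1$ there are infinitely many hyperbolic knots $K$ such that $w(K\#J)=w(K)$ for every knot $J$ with $b(J)\le n$.
\end{theorem}

In fact, every value permitted by (\ref{eq:bounds}) occurs, whatever the knot $J$.

\begin{theorem}\label{thm:range}
For every $n\ge 1$ and every even $d\ge 0$ there are infinitely many knots $K$ such that
$$w(K\#J)=w(K)+\min\{d,\ w(J)-2\}$$
for every knot $J$ with $b(J)\le n$. In particular, for every knot $J$,
$$\{\,w(K\#J)-w(K)\ :\ K\text{ a knot}\,\}=\{0,2,4,\dots,w(J)-2\}.$$
\end{theorem}

The knots of \cite{BT2} also have more maxima in thin position than in minimal bridge position. We can prescribe the difference.

\begin{theorem}\label{thm:maxima}
For every $n\ge1$ there are infinitely many hyperbolic knots $K$ all of whose thin positions have exactly $b(K)+n-1$ maxima.
\end{theorem}

In all of these examples $K$ is much wider than $J$. We do not know whether $w(K\#K)=w(K)$ can hold for a nontrivial knot.

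As in \cite{ST}, our knot is a necklace of $2n$ tangles. It lies with wrapping number one in an unknotted solid torus whose core is in $n$-bridge position, and knotting the core adds a summand without changing any heights. As in \cite{BT2}, the tangles have high distance. This device has also been used by Blair and Zupan \cite{BZ} and, for the additive version of width due to Taylor and Tomova \cite{TT}, by He and Taylor \cite{HT}. Our necklace differs from those of \cite{ST,BT1} in its proportions and in the order of its tangles. The tangles decrease rapidly in size around the necklace, and one bundle of strands at the far end is thinner than the other bundles. Each tangle in turn prefers a height at which few other strands pass it, and these preferences force the core into bridge position. The lower bound for the width comes from a count that works for all $n$ at once.

Section \ref{sec:prelim} fixes terminology. In Section \ref{sec:bridge} we cut an arbitrary position of a knot into pieces with bridge spheres, and in Section \ref{sec:distance} we study surfaces in high distance tangles. The knots are built in Section \ref{sec:construction}, and their first properties are given in Section \ref{sec:properties}. Section \ref{sec:lemmas} compares the pieces with the tangles. In Section \ref{sec:width} we compute $w(K)$. In Section \ref{sec:sum} we compute $w(K\#J)$ and deduce the three theorems.

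\section{Definitions and preliminaries}\label{sec:prelim}

Knots are oriented, and the unknot has $b=1$ and $w=2$. Let $h$ be the standard height function on $S^3$ and let $P_t=h^{-1}(t)$. A {\em position} of a knot is an embedding on which $h$ is Morse with distinct critical values. Write $w(t)$ for the number of points of the knot on $P_t$. The width of the position is the sum of $w(t)$ over one value $t$ between each two consecutive critical values. The width of the knot is the least width of a position, and a position attaining it is {\em thin}. A level is {\em thick} if it lies directly above a minimum and below a maximum, and {\em thin} if it lies directly above a maximum and below a minimum. The width of a position equals $\frac12\sum_{\rm thick}w(t)^2-\frac12\sum_{\rm thin}w(t)^2$.

The {\em cost} of a critical point is the average of the values of $w(t)$ just below and just above it. The width of a position is the total cost. The maxima contribute exactly half, since $w(t)$ steps from $k$ to $k+2$ as often as it steps back. The $k$th maximum above a regular level $t$ costs at least $w(t)-2k+1$, and so
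\begin{equation}\label{eq:cost}
\text{the first $k$ maxima above $t$ cost at least } k\,(w(t)-k).
\end{equation}
The same holds for the last $k$ minima below $t$. In particular, the critical points on each side of $t$ cost at least $w(t)^2/4$.

We use the following known results.

\begin{theorem}\cite{Sch49,Sch}\label{thm:schubert}
Knots factor uniquely into primes, and $b(K\#J)=b(K)+b(J)-1$.
\end{theorem}

\begin{theorem}\cite[Sections 5 and 6]{SS}\label{thm:SS}
A thin position of $K\#J$ has a height-preserving re-embedding whose image is a position of $K$. In particular, $w(K\#J)\ge w(K)$.
\end{theorem}

\begin{theorem}\label{thm:torus}
Torus knots are prime and satisfy $w=2b^2$. If $A_p$ is the $(p,p+1)$ torus knot, then $b(A_p)=p$ and $w(A_p\#A_q)=2p^2+2q^2-2$.
\end{theorem}

The bridge number is from \cite{Sch}. Torus knots are meridionally small \cite{Ts}, so their widths are given by \cite{Th} and the widths of their sums by \cite{RS}.

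An {\em arch over $t$} is a component of the part of the knot above $P_t$.

\begin{lemma}\label{lem:arches}
Let $t_1,\dots,t_l$ be regular values for a position of a knot. Suppose that $x_j$ arches over $t_j$ are marked for each $j$, and that all the marked arches are disjoint. Then the width is at least $\sum_j x_j\,w(t_j)$.
\end{lemma}

\begin{proof}
A maximum $v$ costs $1+p(v)$, where $p(v)$ is the number of other points of the knot at its height. So the width is $2\sum_v(1+p(v))$. Let $\gamma$ be a marked arch over $t_j$ and let $\gamma'$ be any other arch over $t_j$. Let $v$ be the lower of their highest points. The other arch has at least two points $y$ at the height of $v$. Record two such pairs $(v,y)$.

A pair is recorded at most once with $v\in\gamma$ and at most once with $y\in\gamma$. Indeed, one point determines $\gamma$ and $j$, and the other then determines $\gamma'$. Hence $2\sum p(v)\ge\sum x_j(w(t_j)-2)$. As there are at least $\sum x_j$ maxima, the lemma follows.
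\end{proof}

Surfaces are transverse to the knot and meet it in {\em punctures}. Compressibility always refers to the knot complement. Every sphere has an even number of punctures, a fact we call {\em parity}. A curve on a surface is {\em inessential} if it bounds a disk with at most one puncture. A {\em trivial ball} is a ball meeting the knot in an unknotted arc, and its boundary is a {\em trivial sphere}. Recall that an incompressible punctured sphere is trivial if it lies in a trivial ball or in a regular neighborhood of the knot. It is also trivial if it has a {\em bigon}, that is, a disk bounded by an arc of the sphere and an arc of the knot, with interior disjoint from both.

\section{Bridge surfaces}\label{sec:bridge}

A family of disjoint spheres cuts $S^3$ into {\em pieces}. If $L$ is a knot and $Z$ is a piece, the components of $L\cap Z$ are the {\em strands} of $Z$. A {\em bridge sphere} for $Z$ is a sphere dividing $Z$ into a lower and an upper side of the following form. Each side is a boundary connected sum, along unpunctured disks, of trivial balls and of collars of components of $\bdd Z$, with $L$ vertical in the collars. The arcs in the trivial balls are the lower and upper {\em bridges}. The components of $\bdd Z$ are called lower or upper according to their side. Every strand meets the bridge sphere.

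The next proposition is a version of a construction of Heath and Kobayashi \cite{HK}.

\begin{prop}\label{prop:pieces}
For any position $L$ of a nontrivial knot there is a family $\F_0$ of disjoint incompressible punctured spheres with the following properties.
\begin{enumerate}
\item Each member is a connected subsurface of a thin level with unpunctured disks attached. The punctures of $\F_0$ are exactly those of the thin levels.
\item Each piece $Z$ has a thick level $t_Z$ and a bridge sphere $\Sigma_Z$. The strands of $Z$ lie between the thin levels next to $t_Z$. Their parts below, at and above height $t_Z$ lie respectively below, on and above $\Sigma_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The thin levels satisfy (1) and (2), with the thick levels as bridge spheres. Suppose a family satisfies (1) and (2) and has a compressible member. An innermost disk argument gives a compressing disk $D$ for some member $F$ that lies in a piece $Z$. We may assume that $\bdd D$ misses the attached disks. Compress $F$ along $D$.

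The piece on the other side of $F$ gains a 2-handle. This turns the collar of $F$ into a boundary connected sum of two collars, so the bridge sphere of that piece survives. The piece $Z$ is cut into $Z'$ and $Z''$. In $Z$, erase the strands of $Z''$ and fill in the boundary spheres other than $F$ that lie in $Z''$. The sphere $\Sigma_Z$ remains a bridge sphere. Since $Z''$ has become an empty ball, the result is homeomorphic to $Z'$ by a homeomorphism fixing the strands. Thus $Z'$ has the required bridge sphere, and likewise so does $Z''$. Each new sphere has at least two punctures, so the process ends.
\end{proof}

Since $L$ is knotted, the trivial balls bounded by members of $\F_0$ are nested or disjoint. Let $\F$ be obtained from $\F_0$ by discarding all the spheres contained in these balls, including their boundaries. Each piece $Z$ of $\F$ is a piece of $\F_0$ with trivial balls attached, and we keep the same $t_Z$ and $\Sigma_Z$. A collar together with a trivial ball is a trivial ball, so $\Sigma_Z$ is still a bridge sphere. Its punctures lie at height $t_Z$. The lower boundary spheres of $Z$ have their punctures below $t_Z$, and the upper ones have theirs above $t_Z$. Each upper bridge contains an arch over $t_Z$.

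\section{Surfaces in high distance tangles}\label{sec:distance}

A {\em box} is a ball $Y$ containing a tangle $T$, with a chosen bridge sphere $H$ that has $N\ge 12$ punctures. We call the bridges inside $H$ {\em cups} and those outside $H$ {\em caps}, and we require at least one cap. Let $\V^-$ be the set of essential curves of $H$ that bound unpunctured disks inside $H$. Let $\V^+$ be the corresponding set for the shell between $H$ and $\bdd Y$. The {\em distance} of the box is $d(\V^-,\V^+)$, measured in the curve graph of the punctured sphere $H$.

High distance bridge spheres are constructed in \cite{BTY}. We need some control over the gluing map, so we repeat the argument of Kobayashi, Luo and Hempel \cite{Hem}.

\begin{lemma}\label{lem:exist}
Let $\Lambda$ be a subgroup of finite index in the $N$-strand braid group and let $\beta_0$ be a braid. Regluing a box along $H$ by elements of $\Lambda\beta_0$ gives boxes of arbitrarily large distance.
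\end{lemma}

\begin{proof}
Capping off $\bdd Y$ with a trivial tangle shows that $\V^+\subset\beta_1\V^-$ for some braid $\beta_1$. Let $\gamma_1,\dots,\gamma_{N/2}$ bound the disks that cut off the cups, and let $S\subset H$ be the planar surface that they cobound. Choose disjoint arcs in $S$ joining each $\gamma_j$ to $\gamma_{j+1}$ cyclically. Let $U$ be the set of projective measured laminations that cross $S$ with positive weight along all of these arcs. This is a nonempty open set. By an outermost arc argument, a curve of $\V^-$ either misses every $\gamma_j$ or contains an essential arc of $S$ with both ends on one $\gamma_j$. Such an arc separates the other boundary curves of $S$, so it crosses one of the chosen arcs. Hence $U\cap\V^-=\emptyset$.

The pairs of fixed points of pseudo-Anosov maps are dense \cite{MP}. Choose such a map $\psi$ with attracting lamination $\ell\in U$ and repelling lamination in $\beta_0\beta_1U$, and pass to a power that comes from $\Lambda$. Suppose that for infinitely many $k$ there are paths of one fixed length from $\V^-$ to $\psi^k\beta_0\V^+$. Their last vertices converge to $\ell$. No other projective lamination has zero intersection number with $\ell$, so the preceding vertices converge to $\ell$ in turn. Then $\ell$ is a limit of curves of $\V^-$, a contradiction.
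\end{proof}

Fix a regular neighborhood $\eta(T)$. The inner {\em spine} of the box consists of a meridian disk of $\eta(T)$ on each cup, with arcs joining these disks to a common point. The outer spine consists of $\bdd Y$ and a meridian disk on each cap, with arcs joining these disks to $\bdd Y$. The complement of the spines is a product $H\times(0,1)$ in which $T$ and $\eta(T)$ are vertical. Its {\em levels} $H_\lambda$ are all identified with $H$.

Call a surface {\em generic} if it contains no arc of a spine and the following hold for the restriction of $\lambda$ to it. The critical points are nondegenerate or of birth--death type, and no level contains more than two points that are critical points or punctures. By Cerf theory, a small perturbation makes all members of a one-parameter family of surfaces generic; see \cite{KS}. A level is {\em regular} for the surface if it contains no critical point or puncture of the surface.

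In the next two lemmas the ambient pair $(M,L)$ is of one of two kinds. Either it is $(Y,T)$, or $M=S^3$, the knot $L$ meets $Y$ in $T$, and $\bdd Y$ is incompressible in the complement of $Y$. In both cases a compressing disk for $H$ on its outer side can be moved into the shell, so its boundary lies in $\V^+$. The arguments are of the type used in \cite{Ha,BS,JT}.

\begin{lemma}\label{lem:near}
Let $c$ be an essential curve of $H_\lambda$. Suppose that $c$ bounds an embedded disk in $M$ with at most one puncture, or cobounds an embedded unpunctured annulus with an inessential curve of $H_\lambda$. Then $d(c,\V^-\cup\V^+)\le2$.
\end{lemma}

\begin{proof}
Surger the disk or annulus along the disks of $H_\lambda$ bounded by inessential curves of intersection, innermost first, always keeping the component that contains $c$. By parity, we end with a disk that has at most one puncture and meets $H_\lambda$ only in essential curves. An innermost subdisk $C$ lies on one side of $H_\lambda$, and $d(c,\bdd C)\le1$. If $C$ is unpunctured we are done.

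Otherwise choose a compressing disk on the same side that meets $C$ minimally. If it met $C$, we could surger it along an unpunctured innermost or outermost subdisk of $C$ and obtain a compressing disk with fewer intersections. So it misses $C$, and $d(\bdd C,\V^-\cup\V^+)\le1$.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose the box has distance at least $10B$, where $B\ge5$. Let $Q\subset M$ be a generic surface. Assume that $Q$ is a properly embedded unpunctured disk, an unpunctured torus, or a union of punctured spheres with at most $B$ punctures in all. Then some regular level $H_\lambda$ meets $Q$ only in curves that are inessential in $H_\lambda$.
\end{lemma}

\begin{proof}
Suppose instead that every regular level contains an essential curve $c_\lambda\subset Q$. For $\lambda$ near $0$, a curve encircling an arc of the inner spine misses $Q$, so $d(c_\lambda,\V^-)\le1$. Similarly $d(c_\lambda,\V^+)\le 1$ for $\lambda$ near $1$.

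Between singular levels the curves of intersection move by isotopy. We claim that essential curves on the two sides of a singular level are at distance at most $2$. They are disjoint unless they come from the same component $G$ of the singular intersection. In that case $G$ is a graph with at most four complementary regions, and it passes through at most two punctures. Since $N\ge12$, some region contains two punctures, and a curve around these two misses both of the given curves.

We can therefore choose curves $c_1,\dots,c_{2B+1}$ among the $c_\lambda$ with $d(c_j,\V^-)\in\{4j,4j+1\}$. They are at distance at least $3$ from one another, so they lie on different levels. They are at distance at least $4$ from $\V^-\cup\V^+$. By Lemma \ref{lem:near}, none bounds a disk in $Q-L$. Hence two of them, $c\subset H_\lambda$ and $c'\subset H_{\lambda'}$, cobound an annulus $A\subset Q-L$.

Consider a curve of $A\cap H_\lambda$. If it is essential in $H_\lambda$, it is at distance at least $3$ from $\V^-\cup\V^+$. So if it bounds a disk in $A$, then by Lemma \ref{lem:near} and parity it bounds an unpunctured disk in $H_\lambda$. If it is a core of $A$, it is essential in $H_\lambda$, by Lemma \ref{lem:near} applied to $c$. The same holds for $H_{\lambda'}$. Choose consecutive cores $e\subset H_\lambda$ and $e'\subset H_{\lambda'}$. The component of $A-(H_\lambda\cup H_{\lambda'})$ adjacent to both lies between the two levels, and its other boundary curves are null-homotopic there. Thus $e$ and $e'$ are isotopic in the punctured sphere $H$. This gives $d(c,c')\le2$, a contradiction.
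\end{proof}

\section{Constructing the examples}\label{sec:construction}

Fix $n\ge1$, put $r=100n$, and fix any odd integer $g\ge r^{2n}$. Let $\nu$ be any integer that is sufficiently large in terms of $n$ and $g$. The constants implied by $O(\cdot)$ depend only on $n$ and $g$. With indices modulo $2n$, set
\begin{gather*}
s_1=\dots=s_{2n-2}=3g,\qquad s_{2n-1}=g,\qquad s_{2n}=1,\\
N_i=2\nu\, r^{2n-1-i}\quad(1\le i\le 2n-1),\qquad N_{2n}=N_1=N,\\
c_i=\tfrac12(N_i-s_{i-1}-s_i),\qquad m=\tfrac12\sum_i(N_i-s_i).
\end{gather*}

Place balls $Y_1,\dots,Y_{2n}$ around a circle in a plane, each meeting the plane in a disk. Join $Y_i$ to $Y_{i+1}$ by a band $R_i$ in the plane that carries $s_i$ parallel strands, including its sides. The band $R_{2n}$ is a single strand, which we call $\epsilon$. The union of the balls and bands is the {\em necklace}.

We first complete the strands to a link drawn in the plane. In $Y_i$, join the innermost strands of the two bands to each other, join the remaining strands of each band in adjacent pairs, and add $c_i$ small circles. This makes $Y_i$ a box whose bridge sphere $H_i$ has $N_i$ punctures. Each arc has one cup, and each circle has one cup and one cap. The result is a trivial link, and its number of components is
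$$\sum c_i+\tfrac12\sum(s_i-1)+1=m-n+1.$$

Now reglue each box along $H_i$ by a braid that acts trivially on Fox 3-colorings, and call the new tangle $T_i$. These braids form a subgroup of finite index. It contains the cubes of the standard generators, so it realizes every permutation. Choose the permutations so that the following hold.
\begin{enumerate}
\item[(K1)] $T_i$ consists of arcs, each meeting $H_i$ in at least $N_i/(3g)-2$ points.
\item[(K2)] Exactly $\min\{s_{i-1},s_i\}$ arcs of $T_i$ join $R_{i-1}$ to $R_i$. We call these {\em through arcs} and the others {\em returning arcs}.
\item[(K3)] The result is a knot $K$.
\end{enumerate}
For (K1), distribute the cups evenly among the arcs, of which there are at most $3g$. For (K3), note that when $2\le i\le 2n$ every returning arc of $T_i$ has its ends on $R_{i-1}$. So there is no closed component outside $Y_1$, and a suitable pairing of the endpoints in $Y_1$ gives a knot.

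We next describe the {\em standard position}, following \cite{ST}. Let $b(J)\le n$, and put $J$ in a bridge position with exactly $n$ maxima. Number its critical points $1,\dots,2n$ along $J$ so that the odd ones are minima. Raise and lower them until, from bottom to top, they occur in the order
\begin{equation}\label{eq:order}
1,\ 3,\ \dots,\ 2n-1,\quad 2n-2,\ 2n-4,\ \dots,\ 2,\quad 2n.
\end{equation}
A regular neighborhood of the necklace is an unknotted solid torus with a meridian disk that meets $K$ once. Re-embed it as a neighborhood of $J$, with $Y_i$ a small ball at the $i$th critical point and with the bands monotone. The image of $K$ is $K\#J$, whatever the framing.

We arrange each box with its braid vertical. For odd $i$, the cups of $Y_i$ are minima, its $c_i$ caps are maxima, and both bands leave upward. For even $i$ the picture is upside down. This position has $m$ maxima. It has one thick level through each box, with $N_i+o_i$ punctures, where $o_1=o_{2n}=0$ and, for $1<i<2n$,
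$$o_i=\begin{cases}1+3g(i-2)&\text{if $i$ is odd,}\\ 1+3g(i-2)+g&\text{if $i$ is even.}\end{cases}$$
Indeed, the bands passing $Y_i$ are $\epsilon,R_1,\dots,R_{i-2}$, together with $R_{2n-1}$ when $i$ is even. Note that $o_i<6ng$. The thin levels have $O(1)$ punctures. So the width $W$ of the standard position does not depend on $J$ or on the braids, and
\begin{equation}\label{eq:W}
W=\sum_i\left(\tfrac12N_i^2+N_io_i\right)+O(1).
\end{equation}
When $n=1$ we have exactly
\begin{equation}\label{eq:n1}
W=N^2-\tfrac12(g+1)^2,\qquad m=N-\tfrac12(g+1).
\end{equation}

Finally, put $B=W+g$. Apply Lemma \ref{lem:exist} to the pure braids that act trivially on 3-colorings, and so arrange that every box has distance at least $10B$. This completes the construction of $K$.

\section{Properties of $K$}\label{sec:properties}

The standard position gives the first property.

\begin{pro}\label{pro:upper}
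If $b(J)\le n$, then $w(K\#J)\le W$. In particular, $w(K)\le W$.
\end{pro}

\begin{pro}\label{pro:bridge}
$b(K)=m-n+1$.
\end{pro}

\begin{proof}
The space of 3-colorings of $K$ is the same as that of the trivial link we began with. It has dimension $m-n+1$, and this is a lower bound for $b(K)$. Conversely, if $b(J)=n$, the standard position gives $b(K)+n-1=b(K\#J)\le m$.
\end{proof}

For the next two statements let $L=K\#J$, where $J$ is any knot, possibly trivial, tied into $\epsilon$.

\begin{pro}\label{pro:incomp}
Each $\bdd Y_i$ is incompressible in $S^3-L$.
\end{pro}

\begin{proof}
Suppose $\bdd Y_i$ has a compressing disk in $Y_i$. By Lemma \ref{lem:level} with $M=Y_i$, the disk meets some level only in inessential curves. By parity these bound unpunctured disks in the level, so cut and paste moves the disk into the shell. But $\bdd Y_i$ is incompressible in the shell.

A compressing disk for $\bdd Y_i$ outside all the boxes would separate the union of the other boxes and the strands of the bands. That union is connected. An innermost disk argument completes the proof.
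\end{proof}

A {\em tube} around an arc $a$ of $T_i$ is an annulus in $\eta(a)$ that is concentric with $a$ and runs from one end of $\eta(a)$ to the other.

\begin{prop}\label{prop:tubes}
Let $\F$ be an incompressible torus in $S^3-L$, or a family of disjoint, nontrivial, incompressible punctured spheres with at most $B$ punctures in all. After an isotopy of $(S^3,L)$, we have $\F\cap Y_i\subset\operatorname{int}\eta(T_i)$ for all $i$. If $|\F\cap\bigcup\bdd Y_i|$ is minimal subject to this condition, then we may take each $\F\cap Y_i$ to be a union of tubes.
\end{prop}

\begin{proof}
By Property \ref{pro:incomp} and Lemma \ref{lem:level}, each box has a level $H_\lambda$ that meets $\F$ only in inessential curves. Remove those that bound unpunctured disks, using incompressibility of $\F$ and irreducibility of $S^3-L$. Shrink the others into $\eta(T_i)$. Choose disks with boundary on $H_\lambda-\eta(T_i)$ that cut off the cups and the caps. They meet $\F$ only in circles, which we remove in the same way. None of these isotopies creates intersections in the other boxes.

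Now $\F$ misses the union of $H_\lambda-\eta(T_i)$, these disks, and the unpunctured central ball that they cut off. Since $Y_i-\eta(T_i)$ is a regular neighborhood of this union, the first assertion follows.

In a minimal position, each component of $(\F\cap\eta(a))-L$ is incompressible in the solid torus $\eta(a)-L$ and has boundary meridional on $L$. So it is an annulus. It does not join two punctures, since no sphere of $\F$ is trivial. If it joined an end of $\eta(a)$ to itself or to a puncture, it could be pushed out of the box. Hence it is a tube.
\end{proof}

We now return to $K$ itself.

\begin{lemma}\label{lem:bands}
Let $\mathcal G$ be a family of disjoint punctured spheres that miss the boxes and are incompressible in the complement of the boxes. Suppose that no member bounds a trivial ball missing the boxes. Then all strands of a band meet the members of $\mathcal G$ in the same order, and every member has more than $g$ punctures.
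\end{lemma}

\begin{proof}
Consider the strip between two adjacent strands of a band. Circles of intersection with $\mathcal G$ can be removed. An outermost arc with both ends on one strand would cut off a bigon, contrary to the hypothesis. So all arcs run across the strip, which proves the first assertion.

Every band other than $\epsilon$ has at least $g$ strands, and $g$ is odd. By parity, a member with at most $g$ punctures therefore meets only $\epsilon$. It then has a bigon in the disk of the plane enclosed by the necklace, again a contradiction.
\end{proof}

\begin{prop}\label{prop:small}
Every incompressible punctured sphere for $K$ with at most $g$ punctures is trivial. The knot $K$ is prime and hyperbolic.
\end{prop}

\begin{proof}
Suppose $F$ is a nontrivial such sphere, placed as in Proposition \ref{prop:tubes}. Delete its tubes, and cap the new boundary circles with once-punctured disks just outside the boxes. Each resulting sphere is incompressible in the complement of the boxes. It has at most $g$ punctures, because each circle that we capped cuts off a punctured disk from $F$. By Lemma \ref{lem:bands}, applied to one sphere at a time, each bounds a trivial ball missing the boxes. So $F$ is isotopic into a regular neighborhood of $K$, and hence is trivial. This contradiction proves the first statement. It follows that $K$ is prime.

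An incompressible torus cannot miss the boxes, since the complement of the boxes and $K$ is the complement of a connected planar graph, which is a handlebody. So it has tubes, and deleting them leaves annuli. As above, the torus is isotopic into a regular neighborhood of $K$, so it is peripheral. By (\ref{eq:W}) and Property \ref{pro:bridge}, we have $w(K)\le W<2b(K)^2$ for large $\nu$. Thus $K$ is not a torus knot, and it is hyperbolic by \cite{Thu}.
\end{proof}

\section{Lemmas on the pieces}\label{sec:lemmas}

Throughout this section $L$ is a position of $K\#J$ of width less than $B$, and $\F$ is the family from Section \ref{sec:bridge}. It has fewer than $B$ punctures. Keeping $L$ and $\F$ fixed, we move the necklace by an isotopy of $(S^3,L)$ to the minimal position of Proposition \ref{prop:tubes}.

Let $Y_i^*$ be the result of removing from $Y_i$ the tangle $T_i$ and the open solid cylinders bounded by the tubes. It is a copy of $Y_i-T_i$, and it lies in a single piece $Z_i$. Write $\Sigma_i$ and $t_i$ for $\Sigma_{Z_i}$ and $t_{Z_i}$.

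The proof of the first lemma uses the spanning argument of \cite{JT}.

\begin{lemma}\label{lem:span}
After an isotopy of $\Sigma_i$ in $Z_i$, transverse to $L$, there are a connected subsurface $Q\subset\Sigma_i$ with $Q-L\subset Y_i^*$ and disjoint disks $D_p\subset\Sigma_i$, one for each puncture $p$ of $H_i$, as follows. Either $D_p$ is a small disk about a puncture of $Q$ on the vertical arc through $p$, or $D_p$ is a component of $\Sigma_i-Q$ whose boundary bounds a disk in a level of $Y_i$ with $p$ as its only puncture.

In particular, $\bdd D_p$ is homotopic in $Y_i^*$ to a meridian of the arc of $T_i$ through $p$. So each $D_p$ has an odd number of punctures, and $|\Sigma_i\cap L|\ge N_i$.
\end{lemma}

\begin{proof}
Sweep out $Z_i$ by generic spheres $\Sigma_u$, $0<u<1$, parallel to $\Sigma_i$. For $u$ near $0$, the sphere $\Sigma_u$ bounds a thin neighborhood of the lower boundary spheres together with a tree joining them to the lower bridges. For $u$ near $1$ the same holds with the upper side.

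Suppose a regular level $H_\lambda$ meets $\Sigma_u$ only in inessential curves. Then the complement in $H_\lambda$ of the disks they bound lies on one side of $\Sigma_u$. We say that $H_\lambda$ is {\em mostly below} or {\em mostly above} $\Sigma_u$ accordingly. By Lemma \ref{lem:level}, for every $u$ some level is mostly below or mostly above. Both conditions are open in $u$. For $u$ near $0$, a level transverse to the tree meets $\Sigma_u$ only in small circles and in circles parallel to tubes, so it is mostly above. Likewise, for $u$ near $1$ some level is mostly below. Hence for some $u$ there are a level $H_\lambda$ mostly below $\Sigma_u$ and a level $H_{\lambda'}$ mostly above it. Replace $\Sigma_i$ by this $\Sigma_u$.

Consider the part of $\Sigma_i-L$ between these two levels, and regard its punctures as boundary curves. Each boundary curve is null-homotopic in $H_i-L$ or encircles a single puncture $p$. In the latter case we say that it has type $p$. Travel in $H_\lambda$ from outside all the disks to $p$, then vertically to $H_{\lambda'}$, and then out of all the disks of $H_{\lambda'}$. This path crosses $\Sigma_i$ an odd number of times, so the number of boundary curves of type $p$ is odd. Choose a component $Q$ with an odd number of them.

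The boundary of $Q$ is zero in $H_1(H_i-L;\mathbb Z/2)$. The only relation there among the loops around the punctures is that their sum is zero. So $Q$ has an odd number of boundary curves of every type. Choose one of each type to define the disks $D_p$. Since $Q$ misses the tubes and has curves of more than one type, it lies outside the solid cylinders.
\end{proof}

\begin{lemma}\label{lem:once}
Suppose $L$ is a position of $K$. Let $a$ be the arc of $T_i$ through $p$. If $D_p$ has only one puncture, then there is no tube around $a$, and the puncture lies on the strand of $Z_i$ containing $a$.
\end{lemma}

\begin{proof}
This is clear if $D_p$ is a small disk about a puncture of $Q$. Otherwise $\bdd D_p$ bounds a once-punctured disk $D'$ in a level, and $D'$ meets $\F$ in one circle for each tube around $a$. Consider the once-punctured disks $D$ that have boundary $\bdd D'$, miss $\F$, and are punctured by the same strand of $Z_i$ as $D_p$. The disk $D_p$ is one of these. Choose $D$ to meet $D'$ in the fewest circles.

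Let $E\subset D$ be an innermost disk, possibly $D$ itself, and let $E'\subset D'$ be the disk with the same boundary. By parity they have the same number of punctures. As $K$ is prime, $E\cup E'$ bounds a ball $\Delta$ that is empty or trivial.

Suppose $E'$ meets $\F$. Then $\Delta$ is trivial, and it contains the part of some tube running from $E'$ to $\bdd Y_i$. An isotopy of $(S^3,K)$ supported near $\Delta$ squeezes $\F\cap\Delta$ into a small neighborhood of a meridian disk of $\eta(a)$. This reduces $|\F\cap\bigcup\bdd Y_j|$ and keeps each $\F\cap Y_j$ inside $\eta(T_j)$, contradicting minimality.

So $E'$ misses $\F$. Then $\Delta$ misses $\F$, because $\F$ has no trivial member. Thus if $E$ is punctured, its puncture lies on the strand containing $a$. If $E\ne D$, surgery of $D$ along an innermost subdisk of $E'$ gives a disk of the same kind with fewer circles of intersection. Therefore $E=D$ and $E'=D'$, and both assertions follow.
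\end{proof}

For a piece $Z$, let $x_Z$ be the number of upper bridges and $k_Z$ the number of upper boundary spheres. Let $c_Z$ be the sum of $c_i$ over all $i$ with $Z_i=Z$.

\begin{lemma}\label{lem:color}
$x_Z+k_Z\ge c_Z$. The same holds for the lower bridges and boundary spheres.
\end{lemma}

\begin{proof}
Use cohomology with coefficients in $\mathbb Z/3$, twisted so that meridians act by $-1$, and work with compact exteriors. The first cohomology of a tangle exterior is its space of 3-colorings modulo the constant ones. Meridional annuli are acyclic.

The colorings of $T_i$ that vanish at its endpoints form a space of dimension $c_i$, as they did before regluing. They give a $c_i$-dimensional subspace of $H^1(Y_i^*)$ that vanishes on $\bdd Y_i^*$. Lift these classes to $H^1(Y_i^*,\bdd Y_i^*)$ and extend them by zero. Let $\bdd_+Z$ be the union of the upper boundary spheres. We find that the image of
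$$H^1(Z-L,\ \bdd_+Z-L)\longrightarrow\bigoplus_{Z_i=Z}H^1(Y_i^*)$$
has dimension at least $c_Z$. On the other hand, the bridge sphere shows that up to homotopy $Z-L$ is built from $\bdd_+Z-L$ by attaching cells, at most $x_Z+k_Z$ of which are 1-cells.
\end{proof}

\section{The width of $K$}\label{sec:width}

Fix a position of $K$ of width less than $W+g$, and keep the notation of Section \ref{sec:lemmas}. Put $\omega_i=w(t_i)-N_i$. By Lemma \ref{lem:span}, $\omega_i\ge0$. We will show that the boxes occur in the order (\ref{eq:order}) and that $\omega_i=o_i$. We begin with an estimate.

\begin{lemma}\label{lem:coarse}
The pieces $Z_i$ are distinct, the levels $t_i$ are distinct, and $\F$ misses the boxes. Moreover,
\begin{equation}\label{eq:linear}
\sum_iN_i(\omega_i-o_i)\le O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be one of the pieces $Z_i$, and put $e_Z=w(t_Z)-2c_Z$. By Proposition \ref{prop:small}, each boundary sphere of $Z$ has at least $g+1$ punctures. So $w(t_Z)\ge 2x_Z+(g+1)k_Z$, and Lemma \ref{lem:color} gives $e_Z\ge(g-1)k_Z$.

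Also $w(t_Z)^2/2\le W+g\le 2nN^2$. By the choice of $g$, it follows that
$$k_Z\le 2\sqrt n\,N/g\le\nu/4\le c_Z/2.$$
Therefore
$$x_Z\,w(t_Z)\ge(c_Z-k_Z)(2c_Z+e_Z)\ge 2c_Z^2+\frac{c_Ze_Z}2-\frac{2c_Ze_Z}{g-1}\ge 2c_Z^2+\frac{c_Ze_Z}4.$$
Mark one arch in each upper bridge of each such $Z$. Lemma \ref{lem:arches} and (\ref{eq:W}) give
$$\sum_Z\left(2c_Z^2+\frac{c_Ze_Z}4\right)\le W+g=\sum_i2c_i^2+O(\nu).$$
Each $c_i$ is at least $\nu/2$. So for large $\nu$ the pieces $Z_i$ are distinct, and $e_Z=O(1)$. Hence $\omega_i=O(1)$ and $k_{Z_i}=O(1)$, and $Z_i$ has at least $N_i/2-O(1)$ upper bridges. By symmetry it has at least $N_i/2-O(1)$ lower bridges.

Since $\Sigma_i$ has at least $N_i$ punctures, only $O(1)$ points of $K\cap P_{t_i}$ lie outside $Z_i$. In particular, the levels $t_i$ are distinct. If there were a tube around an arc $a$ of $T_i$, then by Lemma \ref{lem:once} each $D_p$ with $p\in a$ would have at least three punctures. By (K1) this contradicts $\omega_i=O(1)$. So $\F$ misses the boxes.

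Let $t_j$ be the next of these levels above $t_i$, if there is one. All but $O(1)$ of the marked arches of $Z_i$ miss $P_{t_j}$. So there are at least $N_i/2-O(1)$ maxima above $t_i$ and below $t_j$. By (\ref{eq:cost}) they cost at least $N_i^2/4+N_i\omega_i/2-O(1)$. The same holds for the minima between $t_i$ and the preceding level. Summing over $i$ and comparing with (\ref{eq:W}) gives (\ref{eq:linear}).
\end{proof}

Each arc $a$ of $T_i$ now lies in a strand $\hat a$ of $Z_i$. Let $\sigma_i$ be the union of these strands, and let $v_i=|\sigma_i\cap\Sigma_i|$. Every band meets $\F$, since the pieces are distinct. By Lemma \ref{lem:bands}, the ends of $\sigma_i$ on $R_{i-1}$ all lie on one boundary sphere $F_i'$ of $Z_i$, and its ends on $R_i$ all lie on one boundary sphere $F_i''$. Call $Y_i$ {\em straight} if one of these spheres is lower and the other is upper.

\begin{lemma}\label{lem:own}
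If $i=1$ or $2n$, then $v_i\ge N_i-\omega_i/2$. If $1<i<2n$, then $v_i\ge N_i$, and if $Y_i$ is also straight, then $v_i\ge N_i+s_i-2$.
\end{lemma}

\begin{proof}
At most $\omega_i/2$ of the disks $D_p$ have more than one puncture. By Lemma \ref{lem:once} the others meet $\sigma_i$. This gives the first assertion.

Let $1<i<2n$, and put $\xi_a=|\hat a\cap\Sigma_i|-|a\cap H_i|$. Take one returning arc or two through arcs. As in \cite{BT2}, close up the corresponding strands by arcs in the balls behind $F_i'$ and $F_i''$. For each puncture $p$ of $H_i$ on the chosen arcs, $\bdd D_p$ has odd linking number with the resulting closed 1-manifold. So $D_p$ meets the chosen strands. Thus $\xi_a\ge0$ for a returning arc, and $\xi_a+\xi_{a'}\ge0$ for any two through arcs.

There are $s_i\ge g$ through arcs, so $v_i-N_i=\sum\xi_a\ge0$. If $Y_i$ is straight, then $\xi_a$ is odd for every through arc, and at most one of these numbers is negative. The two smallest have nonnegative sum and the rest are at least $1$. Hence $\sum\xi_a\ge s_i-2$.
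\end{proof}

On each strand $\hat a$, in every box, choose one puncture of the bridge sphere. These points divide $K$ into {\em segments}, one for each strand of each band. Now fix $i$, and label the ends of the bands as follows. An end at $Y_j$ with $j\ne i$ is {\em low} if $t_j<t_i$, and {\em high} otherwise. An end at $Y_i$ is low or high according as the corresponding sphere $F_i'$ or $F_i''$ is lower or upper. A band is {\em cut} if its ends have different labels. Each segment of a cut band must cross $P_{t_i}$ outside $\sigma_i$. Hence
\begin{equation}\label{eq:cut}
w(t_i)\ge v_i+\sum_{R_j\ {\rm cut}}s_j.
\end{equation}

\begin{lemma}\label{lem:order}
After possibly replacing $h$ by $-h$, the levels $t_i$ occur in the order (\ref{eq:order}). For every $i$ we have $\omega_i=o_i$ and $v_i=N_i$, and each segment meets $P_{t_i}$ at most once outside $\sigma_i$.
\end{lemma}

\begin{proof}
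We examine the boxes in the order $1,2n,2,3,\dots,2n-1$. For $i=1$ or $2n$, say that $Y_i$ is {\em in place} if $t_i$ is the least or the greatest of the levels. If both are in place, we may assume that $t_1$ is the least. For $1<i<2n$, say that $Y_i$ is in place if one of the following holds:
\begin{itemize}
\item $i$ is odd, $t_i<t_j$ for $i<j<2n$, and $F_i'$ and $F_i''$ are both upper;
\item $i$ is even, $t_i>t_j$ for $i<j<2n$, and $F_i'$ and $F_i''$ are both lower.
\end{itemize}

\medskip
\noindent\textbf{Claim:} Suppose the boxes examined before $Y_i$ are in place. Then $\omega_i\ge o_i$, and if $Y_i$ is not in place, then $\omega_i\ge o_i+g/2$.

\medskip
\noindent{\em Case 1: $i=1$ or $2n$.} We know that $\omega_i\ge0=o_i$. The other boxes are joined in a row by bands of at least $g$ strands. If $Y_i$ is not in place, one of these bands is cut. Then (\ref{eq:cut}) and Lemma \ref{lem:own} give $\omega_i\ge g-\omega_i/2$, so $\omega_i\geq 2g/3$.

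\medskip
In the remaining cases the bands $\epsilon,R_1,\dots,R_{i-2}$ are cut, and they contribute $1+3g(i-2)$ to (\ref{eq:cut}). Follow the labels from $Y_{i-1}$ along $R_{i-1},\dots,R_{2n-1}$ to $Y_{2n}$, where the label is high. A change of label along $R_j$ contributes a further $s_j$ to the lower bound for $\omega_i$. A change at $Y_i$ means that $Y_i$ is straight, and it contributes $s_i-2$ by Lemma \ref{lem:own}.

\medskip
\noindent{\em Case 2: $i$ is odd.} The first label is high. The box is in place exactly when there is no change, and then the bound is $o_i$. Any change contributes at least $g-2$.

\medskip
\noindent{\em Case 3: $i$ is even.} The first label is low, so there is a change. The box is in place exactly when the only change is along $R_{2n-1}$. That change contributes $g$, and the bound is $o_i$. Any other change contributes at least $3g-2$. This proves the claim.

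\medskip
Suppose $Y_i$ is the first box examined that is not in place. The earlier boxes, and $Y_{2n}$ in any case, have $\omega_j\ge o_j$. The remaining boxes have $\omega_j-o_j>-6ng$, and the sum of their $N_j$ is at most $2N_i/r$. So
$$\sum_jN_j(\omega_j-o_j)\ge N_i\left(\frac g2-\frac{12ng}r\right)\ge\frac{N_ig}4,$$
which contradicts (\ref{eq:linear}) for large $\nu$.

Thus every box is in place, and the order is (\ref{eq:order}). Every term of (\ref{eq:linear}) is now a nonnegative multiple of $N_i$, so $\omega_i=o_i$. Then $v_i\ge N_i$ for all $i$ by Lemma \ref{lem:own}, and the cut bands account for $o_i$ points. So $v_i=N_i$ and equality holds in (\ref{eq:cut}), which gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:width}
$w(K)=W$, and every thin position of $K$ has $m$ maxima. Moreover, any position of $K$ of width less than $W+g$ has thick levels $t_-<t_+$, each with $N$ punctures, with the following properties.
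\begin{enumerate}
\item Exactly $m-N/2$ maxima lie between $t_-$ and $t_+$, and the critical points between these levels cost at least $W-N^2/2$.
\item Every other thick level has fewer than $N$ punctures.
\item Every thin level below $t_-$ or above $t_+$ has fewer than $g$ punctures.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a position of width less than $W+g$ and apply Lemma \ref{lem:order}. Put $t_-=t_1$ and $t_+=t_{2n}$. Let $t_i<t_j$ be consecutive among the $2n$ levels.

Suppose $i$ is odd. The set $\sigma_i$ consists of $(s_{i-1}+s_i)/2$ arcs and meets $P_{t_i}$ in $N_i$ points. So it contains at least $c_i$ arches over $t_i$. Each such arch lies in a single segment and misses $\sigma_j$. It cannot reach $P_{t_j}$, since it would cross that level twice. Hence there are at least $c_i$ maxima between $t_i$ and $t_j$. If $i$ is even, then so is $j$, and the symmetric argument gives at least $c_j$ minima.

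These are the numbers found in the standard position, and $w(t_i)$ and $w(t_j)$ also have their standard values. So between $t_i$ and $t_j$ there are at least as many maxima, and at least as many minima, as in the standard position. In the standard position the maxima in this interval all precede the minima, so that (\ref{eq:cost}) is an equality for both. Thus the first maxima and last minima in our interval, taken in the standard numbers, cost at least the standard amount. The same holds for the last $N/2$ minima below $t_-$ and the first $N/2$ maxima above $t_+$.

The critical points listed so far cost at least $W$. With Property \ref{pro:upper} this gives $w(K)=W$. Any other critical points have total cost less than $g$, and in a thin position there are none. This gives the count of maxima. It also gives (3), and (2) outside $[t_-,t_+]$.

A generic level between $t_-$ and $t_+$ separates the chosen points of some boxes from those of the others. So it meets the segments of at least two bands, and has at least $g+1$ punctures. Hence there is no further critical point between $t_-$ and $t_+$, which proves (1).

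Between $t_-$ and $t_+$, the sequence of widths of levels therefore has the same length as the standard sequence. It is term by term at least as large, and the total excess is less than $g$. An excess in one of the first $g$ terms would persist through the rest of the initial descent, which has $c_1>2g$ terms. So there is no excess there, nor in the last $g$ terms. Elsewhere the standard terms are at most $N-2g$. This completes (2).
\end{proof}

\section{The width of $K\#J$}\label{sec:sum}

For a knot $J$, define
$$\rho_n(J)=\min\{\,w(J'')-2\ :\ J=J'\#J'',\ b(J')\le n\,\}.$$

\begin{theorem}\label{thm:formula}
For every knot $J$,
$$\min\{w(K\#J)-w(K),\ g\}=\min\{\rho_n(J),\ g\}.$$
\end{theorem}

\begin{proof}
Property \ref{pro:upper} and (\ref{eq:bounds}) give $w(K\#J)\le W+\rho_n(J)$. So let $L$ be a thin position of $K\#J$ and assume that its width is less than $W+g$. We must show that its width is at least $W+\rho_n(J)$.

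By Theorem \ref{thm:SS}, $L$ has levels $t_\pm$ as in Theorem \ref{thm:width}. Apply Section \ref{sec:lemmas} to $L$. By Lemma \ref{lem:span} and Theorem \ref{thm:width}(2), each of $\Sigma_1$ and $\Sigma_{2n}$ has exactly $N$ punctures, and these are all the punctures of $P_{t_-}$ or of $P_{t_+}$. If $Z_1=Z_{2n}$, then by Lemma \ref{lem:color} the bridge sphere would have at least $2(c_1+c_{2n})>N$ punctures. So the pieces are distinct. One of them, say $Z_i$, has $t_i=t_-$, and the other has level $t_+$.

\medskip
\noindent\textbf{Claim:} Every lower boundary sphere $F$ of $Z_i$ has two punctures.

{\em Proof of claim:} In Lemma \ref{lem:span} each $D_p$ has one puncture, and the other components of $\Sigma_i-Q$ have none. So $\pi_1(Q-L)$ surjects onto $\pi_1(\Sigma_i-L)$, and hence onto $\pi_1(Z_i-L)$. Therefore $\pi_1(F-L)$, which injects into $\pi_1(S^3-L)$, is conjugate into the image of $\pi_1(Y_i^*)$.

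Write the exterior of $L$ as the union of the exteriors $E(K)$ and $E(J)$ along a meridional annulus. Let $\phi:\pi_1(S^3-L)\to\pi_1(E(K))$ be the retraction that abelianizes $\pi_1(E(J))$. By Property \ref{pro:incomp}, $\phi$ is injective on the group of the box. So it is injective on $\pi_1(F-L)$.

By Theorem \ref{thm:width}(3), $F$ has fewer than $g$ punctures. Isotope $F$ to meet the annulus only in meridians. The components of $F\cap E(K)$ are then incompressible meridional planar surfaces, each with fewer than $g$ boundary curves. By Proposition \ref{prop:small} they are boundary-parallel annuli. So $F$ can be isotoped into the union of $E(J)$ and a collar of $\bdd E(K)$, and $\phi(\pi_1(F-L))$ is abelian. Thus $\pi_1(F-L)$ is abelian, and $F$ has two punctures. $\square$

\medskip
Let $P$ be the thin level directly below $t_-$, and let it have $2l$ punctures. If there is no such level, put $l=0$. Every puncture of $P$ lies on a lower boundary sphere of the piece of $\F_0$ from which $Z_i$ was made. Each such sphere is trivial or is a boundary sphere of $Z_i$, so it has two punctures. Call these spheres $F_1,\dots,F_l$.

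The ball behind $F_k$ meets $L$ in an arc $\alpha_k$. This arc lies below $P$, since its interior contains no puncture of $P$. By Proposition \ref{prop:pieces}(1) we may close $\alpha_k$ with an arc in $F_k\cap P$, obtaining a summand $J_k$ of $L$.

If we count only the points of $\alpha_k$, its critical points cost at least $w(J_k)-1$. For any two of the arcs, the higher of their lowest points is level with at least two points of the other arc. This adds $l(l-1)$ to the total. The minima between $P$ and $t_-$ cost $N^2/4-l^2$. So the critical points below $t_-$ cost at least
$$N^2/4+\sum_{k=1}^l(w(J_k)-2).$$
The same argument applies above $t_+$. Let $J''$ be the sum of all the knots $J_k$ found at both ends. By Theorem \ref{thm:width}(1) and (\ref{eq:bounds}), the width of $L$ is at least $W+w(J'')-2$.

Replace each arc $\alpha_k$, at both ends, by its closing arc, tilted so as to have one critical point. We obtain a knot $L'$ with $L=L'\#J''$, in a position with exactly $m$ maxima. Since $w(J'')<g+2<w(K)$, the prime knot $K$ is not a summand of $J''$. So $L'=K\#J'$ and $J=J'\#J''$ for some knot $J'$. By Theorem \ref{thm:schubert} and Property \ref{pro:bridge},
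$$m-n+b(J')=b(L')\le m.$$
Hence $b(J')\le n$, and $w(J'')-2\ge\rho_n(J)$.
\end{proof}

{\em Proof of Theorems \ref{thm:absorb} and \ref{thm:maxima}:} Take the knots $K$ of Section \ref{sec:construction}. They are hyperbolic by Proposition \ref{prop:small}, and their widths tend to infinity with $\nu$. If $b(J)\le n$, then $w(K\#J)\le W=w(K)$ by Property \ref{pro:upper} and Theorem \ref{thm:width}, and equality holds by (\ref{eq:bounds}). Every thin position of $K$ has $m=b(K)+n-1$ maxima, by Theorem \ref{thm:width} and Property \ref{pro:bridge}. \qed

\medskip
{\em Proof of Theorem \ref{thm:range}:} We will use up all the room in a necklace with a knot $A$. Then $J$ can enter only if $A$ is exchanged for a knot $C$ that has fewer bridges and whose width is smaller by exactly $d$.

Choose an integer $\gamma\ge\max\{n+1,\ d+1,\ 10^4\}$ with $\gamma\equiv d/2\pmod 2$. For a large odd integer $y$, put
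$$N=\frac{y^2-1}2+\gamma^2-\frac d2,\qquad p=\frac{N-1+y}2,\qquad q=\frac{N-1-y}2.$$
Then $N$ is even, and $p$ and $q$ are integers that tend to infinity with $y$.

Let $C$ be a knot from Section \ref{sec:construction} with two boxes, with $g=2\gamma-1$ and $\nu=N/2$. It is prime. By (\ref{eq:n1}), $w(C)=N^2-2\gamma^2$ and $b(C)=N-\gamma$. Since $\rho_1(X)=w(X)-2$ and $g\ge d$, Theorem \ref{thm:formula} gives
\begin{equation}\label{eq:C}
w(C\#X)\ge w(C)+\min\{d,\ w(X)-2\}\qquad\text{for every knot }X.
\end{equation}
Let $A=A_p\#A_q$. By Theorems \ref{thm:schubert} and \ref{thm:torus},
$$b(A)=N-2,\qquad w(A)=(N-1)^2+y^2-2=w(C)+d.$$

\medskip
\noindent\textbf{Claim:} If $b(J)\le n$, then
$$\rho_{N-2}(A\#C\#J)=w(C)-2+\min\{d,\ w(J)-2\}.$$

{\em Proof of claim:} Both $A$ and $C\#J$ have bridge number at most $N-2$. Taking either one as the first summand in the definition of $\rho_{N-2}$ gives the upper bound. For the lower bound, divide the prime summands of $A\#C\#J$ between knots $X'$ and $X''$, with $b(X')\le N-2$.

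\noindent{\em Case 1: $C$ is in $X'$.} As $p>q\geq\gamma$, adding either torus knot to $C$ gives bridge number greater than $N-2$. So both torus knots are in $X''$, and $w(X'')\ge w(A)=w(C)+d$.

\noindent{\em Case 2: $C$ and at least one of the torus knots are in $X''$.} Since $2q^2-2\ge d$, inequalities (\ref{eq:bounds}) and (\ref{eq:C}) give $w(X'')\ge w(C)+d$.

\noindent{\em Case 3: $C$ is in $X''$ and both torus knots are in $X'$.} Since $b(A)=N-2$, we have $X'=A$ and $X''=C\#J$. Now (\ref{eq:C}) gives the bound. $\square$

\medskip
Let $K_1$ be a knot from Section \ref{sec:construction}, built with $N-2$ in place of $n$ and with its parameter $g$ greater than $w(A)$. Put $K=K_1\#A\#C$. By Theorem \ref{thm:formula} and the claim, every $J$ with $b(J)\le n$ satisfies
$$w(K\#J)=w(K_1)+w(C)-2+\min\{d,\ w(J)-2\}.$$
Taking $J$ to be the unknot shows that $w(K)=w(K_1)+w(C)-2$, which gives the stated formula. Letting $y$ grow gives infinitely many knots $K$. The last assertion of the theorem follows from (\ref{eq:bounds}), since widths are even. \qed

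\end{document}
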